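\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Dqc}{\dD_{\mathrm{qc}}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Per}[1]{{}^{#1}\mathrm{Per}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
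\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\add}{add}

\newtheorem{MAIN}{Theorem}
\renewcommand{\theMAIN}{\Alph{MAIN}}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}

\begin{document}

\title{Flops, syzygies and spherical functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y\leftarrow X^+$ be a flop of Gorenstein varieties with fibers of dimension at most one, over a base with canonical hypersurface singularities of multiplicity two. A.~Bodzenta and A.~Bondal proved that pull-push through $W=X\times_YX^+$ is the inverse of Van den Bergh's equivalence. For affine $Y$, they identified the flop-flop functor with the cotwist of a spherical functor and found a spherical pair in a quotient of $\dD^b(W)$.

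We give a short proof of these results. The equivalence comes from the right exactness of $R^1f_*$, applied to a subbundle of a trivial bundle. The rest comes from identifying the quotient of $\dD^b(W)$ with the derived category of an ordinary algebra, in which one ideal has a two-term projective resolution.
\end{abstract}

\maketitle

\section{Introduction}

Flops are expected to preserve derived categories of coherent sheaves. A.~Bondal and D.~Orlov established the first cases \cite{BO}. T.~Bridgeland \cite{Br} settled the case of smooth threefolds, and J.-C.~Chen \cite{Ch} that of terminal Gorenstein ones, with the structure sheaf of the fiber product as the kernel. M.~Van den Bergh \cite{VdB} used tilting bundles to construct an equivalence in any dimension, for flops of curves over hypersurface singularities of multiplicity two.

In \cite{BB}, A.~Bodzenta and A.~Bondal showed that the fiber product gives an equivalence in Van den Bergh's generality too. They explained the resulting auto-equivalence by a spherical functor and by a spherical pair in the sense of M.~Kapranov and V.~Schechtman \cite{KSch}. The purpose of this note is to prove their results by a shorter route. We now state the results and indicate the arguments. Assumptions (p) and (a) are spelled out at the end of the introduction.

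\vspace{0.3cm}
\noindent
\textbf{The flop functor.}

Consider a flop together with its fiber product:
\[
\xymatrix@R=1.3em{& W=X\times_Y X^+ \ar[dl]_p \ar[dr]^{p^+} \ar[dd]^{\pi}& \\ X \ar[dr]_f && X^+ \ar[dl]^{f^+} \\ & Y &}
\]
The \emph{flop functors} are $F=Rp^+_*Lp^*$ and $F^+=Rp_*Lp^{+*}$.

\begin{MAIN}[\cite{BB}]\label{A}
Let $f$ satisfy \textup{(p)}. Then $F$ is an equivalence $\dD^b(X)\to\dD^b(X^+)$, inverse to Van den Bergh's functor $\Sigma^+\colon\dD^b(X^+)\to\dD^b(X)$. It takes $\Per{0}(X/Y)$ to $\Per{-1}(X^+/Y)$. For affine $Y$, functors $F$ and $\Sigma^+$ are mutually inverse on $\dD_{\mathrm{qc}}$ as well. The same statements hold with $X$ and $X^+$ exchanged.
\end{MAIN}

The point is to compute $F$ on Van den Bergh's bundle $\nN$. Since $R^1f_*$ is right exact, $F\nN$ is a quotient of $f^{+*}f_*\nN$. Since $\nN$ is, locally over $Y$, a subbundle of a trivial bundle, $F\nN$ is torsion-free. These two properties determine $F\nN$.

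\vspace{0.3cm}
\noindent
\textbf{The null-category and the spherical functor.}

The \emph{null-category} $\sA_f=\{E\in\Coh(X)\mid Rf_*E=0\}$ is abelian. Its exact embedding into $\Coh(X)$ induces a functor $\Psi\colon\dD^b(\sA_f)\to\dD^b(X)$.

\begin{MAIN}[\cite{BB}]\label{B}
Let $f$ satisfy \textup{(p)} and let $Y$ be affine. Then $\Psi$ is spherical, and the unit of the adjunction $\Psi^*\dashv\Psi$ fits into a functorial exact triangle
\[
F^+F\to\Id_{\dD^b(X)}\to\Psi\Psi^*\to F^+F[1].
\]
If $f$ satisfies \textup{(a)}, the counit fits into a functorial exact triangle
\[
\Psi^*\Psi\to\Id_{\dD^b(\sA_f)}\to\Id_{\dD^b(\sA_f)}[4]\to\Psi^*\Psi[1].
\]
\end{MAIN}

\vspace{0.1cm}
\noindent
\textbf{Spherical pairs.}

Let $\kK^b\subset\dD^b(W)$ and $\kK^-\subset\dD^-(W)$ consist of the objects killed by both $Rp_*$ and $Rp^+_*$. For affine $Y$, we shall see that $\dD^b(W)/\kK^b$ is a full subcategory of $\dD^-(W)/\kK^-$ and that $\sA_f$ has enough projectives. Define functors
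\[
\wt{L}p^*\colon\dD^b(X)\to\dD^-(W)/\kK^-,\qquad \wt{p}^{\,*}\colon\dD^b(\sA_f)\to\dD^-(W)/\kK^-,
\]
the first by $Lp^*$, the second by applying $p^*$ term-wise to projective resolutions in $\sA_f$.

\begin{MAIN}[\cite{BB}]\label{C}
Let $f$ satisfy \textup{(p)} and let $Y$ be affine. Functors $\wt{L}p^*$, $\wt{p}^{\,*}$ and their counterparts for $X^+$ are fully faithful, take values in $\dD^b(W)/\kK^b$, and give semi-orthogonal decompositions
\begin{align*}
\dD^b(W)/\kK^b&=\langle\wt{p}^{\,*}\dD^b(\sA_f),\wt{L}p^{+*}\dD^b(X^+)\rangle=\langle\wt{L}p^{+*}\dD^b(X^+),\wt{p}^{\,+*}\dD^b(\sA_{f^+})\rangle\\
&=\langle\wt{p}^{\,+*}\dD^b(\sA_{f^+}),\wt{L}p^*\dD^b(X)\rangle=\langle\wt{L}p^*\dD^b(X),\wt{p}^{\,*}\dD^b(\sA_f)\rangle.
\end{align*}
Both $(\dD^b(X),\dD^b(X^+))$ and $(\dD^b(\sA_f),\dD^b(\sA_{f^+}))$, so embedded, are spherical pairs. Moreover, $\Psi\simeq Rp_*\wt{p}^{\,*}$ and $\dD^b(\sA_f)\simeq\{E\in\dD^b(W)\mid Rp^+_*E=0\}/\kK^b$.
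\end{MAIN}

We deduce Theorems \ref{B} and \ref{C} from an equivalence
\[
\dD^b(W)/\kK^b\simeq\dD^b(\Lambda),\qquad \Lambda=\End_Y(N\oplus N^\vee),\quad N=f_*\nN.
\]
It turns $Rp_*$ and $Rp^+_*$ into multiplication by two complementary idempotents. A single syzygy of $N$ resolves the ideal generated by one of them, and this resolution yields the null-category and the functorial triangles. In \cite{BB} both theorems are proved under assumption (a). We use (a) only to recognize the twist as the shift by four.

\vspace{0.3cm}
\noindent
\textbf{Relation to earlier work.}

The proof in \cite{BB} starts from the vanishing of $L^1f^*f_*$ on Van den Bergh's bundles, obtained by a depth argument on the formal fiber. It then computes derived pull-backs from a smooth ambient variety, extends isomorphisms of functors to unbounded complexes, lifts base change to a bicategory of DG bimodules, and passes to non-affine $Y$ by a spanning class. None of these steps occurs here, and no result of \cite{BB} is used. The $L^1f^*f_*$ vanishing for flops and the description of the contraction algebra come out at the end (Section \ref{sec_gen}). We do not reprove the auxiliary triangles of \cite{BB} that involve the ambient variety.

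Our input is the tilting theory of a single contraction \cite[\S 3]{VdB}, recalled in Theorem \ref{thm_vdb}. The comparison of bundles on the two sides of the flop is also due to Van den Bergh. We prove it in Proposition \ref{prop_strict}, using J.~Koll\'ar's involution \cite{Ko} and H.~Kn\"orrer's syzygy sequence \cite{Kn}.

Several other ideas are borrowed. Testing $F$ on $\nN$, and the truncation argument in Proposition \ref{prop_model}, come from \cite{BB}. D.~Halpern-Leistner and I.~Shipman \cite{HLS} related 4-periodical decompositions to spherical functors, and $\dD^b(\Lambda)$ plays the role of their enlarged window. F.~Barbacovi \cite{Ba} showed that such decompositions follow formally once both flop functors are known to be equivalences. The orthogonality argument in Theorem \ref{thm_sod} is a form of his. His theorem on bounded categories assumes that $p$ and $p^+$ have finite Tor-dimension, and it does not identify the components with $\dD^b(\sA_f)$ and $\dD^b(\sA_{f^+})$. The ideal mentioned above is stratifying in the sense of \cite{CPS}.

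Contraction algebras, their resolution (\ref{eq_four}) and the associated twists are due to W.~Donovan and M.~Wemyss \cite{DW1,DW2}. For threefolds, \cite{DW1} and \cite[Theorem 4.2]{We} compare twists and mutations with the flop functor, taking the equivalence of Bridgeland and Chen as known. Sphericality of restriction from contraction algebras is studied algebraically in \cite{Go,Zh}.

\vspace{0.3cm}
\noindent
\textbf{Notation.}

The ground field $k$ is algebraically closed of characteristic zero. Modules are right modules, and $\dD(A)$ is the derived category of all $A$-modules. Symbols $\dD^b$ and $\dD^-$ refer to coherent sheaves or finitely generated modules. We write $\add E$ for the summands of finite direct sums of copies of $E$. In a decomposition $\langle\eE_1,\eE_2\rangle$ there are no non-zero morphisms from $\eE_2$ to $\eE_1$.

We use the terminology of \cite[Appendix B]{BB}, cf.\ \cite{AL,KSch}. Let $\Psi$ be given by a bimodule that is perfect on both sides. Its \emph{twist} is the cone of $\Psi^*\Psi\to\Id$ and its \emph{cotwist} is the cocone of $\Id\to\Psi\Psi^*$, both formed on the level of bimodules. If these two functors are equivalences, $\Psi$ is \emph{spherical}. Two admissible subcategories form a \emph{spherical pair} if the left adjoint to the inclusion of each restricts to an equivalence on the other, and the same is true of right adjoints for their left orthogonals.

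\vspace{0.3cm}
\noindent
\textbf{Assumptions.}
\begin{itemize}
\item[(p)] $X$ and $Y$ are normal quasi-projective Gorenstein varieties of dimension $n\geq3$. Morphism $f\colon X\to Y$ is projective and birational, its fibers have dimension $\leq1$, and its exceptional locus has codimension $\geq2$. The singularities of $Y$ are canonical hypersurface singularities of multiplicity two.
\item[(a)] In addition to (p), $Y$ is affine and is a principal divisor in a smooth variety $\yY$.
\end{itemize}
Assumption (p) is in force throughout. If $D$ is the image in $Y$ of an $f$-ample divisor, then $X=\Proj\bigoplus_{m\geq0}\oO_Y(mD)$, and the flop is $X^+=\Proj\bigoplus_{m\geq0}\oO_Y(-mD)$. It again satisfies (p), and the roles of $f$ and $f^+$ are symmetric, see \cite{Ko} and \cite[\S 4.4]{VdB}. Being small, $f$ is crepant. Hence $f^!\oO_Y\simeq\oO_X$, and $Rf_*\oO_X\simeq\oO_Y$ because canonical singularities are rational \cite{El}.

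\section{Van den Bergh's bundles and their syzygies}\label{sec_bundles}

In this section we recall the tilting bundles on $X$ and compare them with those on $X^+$.

Since the fibers have dimension at most one, $R^if_*=0$ for $i>1$. We shall use two consequences, which hold equally for $f^+$, $p$ and $p^+$. First, for quasi-coherent sheaves,
\begin{equation}\label{eq_right}
\text{the vanishing of $R^1f_*$ is inherited by direct sums and by quotients.}
\end{equation}
Second, for $E\in\Dqc(X)$, the Leray spectral sequence reduces to exact sequences
\begin{equation}\label{eq_leray}
0\to R^1f_*\hH^{i-1}(E)\to\hH^i(Rf_*E)\to f_*\hH^i(E)\to0.
\end{equation}

\subsection{Tilting bundles for one contraction}

Let $\sP_{-1}$ be the category of vector bundles $\mM$ on $X$ such that $f^*f_*\mM\to\mM$ is surjective and $R^1f_*\mM^\vee=0$. Note that $R^1f_*\mM=0$ by (\ref{eq_right}). Let $\sP_0$ consist of the duals of such bundles. For affine $Y$ and $l\in\{-1,0\}$, we call $\eE$ a \emph{generator} of $\sP_l$ if $\sP_l=\add\eE$. For any $Y$, a \emph{local generator} is a bundle that is a generator over each member of some affine open covering.

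Over an affine base, $\sP_l$ is the category of projectives in Bridgeland's perverse heart $\Per{l}(X/Y)$ \cite[Proposition 3.2.6]{VdB}. So these are the (local) projective generators of \cite{VdB}.

\begin{THM}[{\cite[\S\S 3.2, 3.3]{VdB}}]\label{thm_vdb}
Let $l\in\{-1,0\}$.
\begin{enumerate}
\item[(i)] Category $\sP_l$ has a local generator. If $Y$ is affine, it has a generator with $\oO_X$ as a direct summand.
\item[(ii)] For a local generator $\eE$ and $\aA=f_*\mathcal{E}nd(\eE)$, functor $\Theta_\eE=Rf_*(\eE^\vee\otimes-)$ is an equivalence $\dD^b(X)\to\dD^b(\Coh\aA)$ which takes $\Per{l}(X/Y)$ onto $\Coh\aA$.
\item[(iii)] If $Y$ is affine, a generator $\eE$ has no higher self-extensions and is a compact generator of $\Dqc(X)$. Thus $\Theta_\eE\colon\Dqc(X)\to\dD(\End\eE)$ is an equivalence.
\end{enumerate}
\end{THM}

For the unbounded statement in (iii), see the proof of \cite[Lemma 3.2.2]{VdB} and \cite{Ke}.

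\subsection{Syzygies and strict transforms}

In the next lemma, $R$ is the ring of an affine open subset of $Y$ or a completed local ring of $Y$, and $X$ is replaced by its base change.

\begin{LEM}\label{lem_syz}
Let $\mM\in\sP_{-1}$ and let $P\to f_*\mM$ be a surjection from a finitely generated projective $R$-module. There is an exact sequence
\[
0\to\zZ\to f^*P\to\mM\to0
\]
with $\zZ\in\sP_0$ and $f_*\zZ=\ker(P\to f_*\mM)$.
\end{LEM}

\begin{proof}
The map $f^*P\to\mM$ is surjective, so its kernel $\zZ$ is a subbundle, and $\zZ^\vee$ is a quotient of $f^*P^\vee$. As $Rf_*f^*P=P$, the long exact sequence for $f_*$ gives the formula for $f_*\zZ$ and the vanishing of $R^1f_*\zZ$.
\end{proof}

Let $U\subset Y$ be the largest open set over which $f$ and $f^+$ are isomorphisms. Its complement has codimension at least two in each of the normal varieties $X$, $Y$ and $X^+$. Restriction to $U$ therefore identifies their categories of reflexive sheaves, compatibly with duals, and the identifications are given by $f_*$ and $f^+_*$. The \emph{strict transform} of a reflexive sheaf $\eE$ on $X$ is the reflexive sheaf on $X^+$ with the same push-forward, namely $(f^{+*}f_*\eE)^{\vee\vee}$.

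\begin{PROP}[cf.\ {\cite[\S 4.3]{VdB}}]\label{prop_strict}
For $\mM\in\sP_{-1}$, the sheaf $f_*\mM$ is maximal Cohen--Macaulay. Strict transform gives equivalences $\sP_{-1}\simeq\sP_0^+$ and $\sP_0\simeq\sP_{-1}^+$. In particular, it preserves (local) generators.
\end{PROP}

\begin{proof}
Put $M=f_*\mM$. By Grothendieck duality, $R\mathcal{H}om(M,\oO_Y)\simeq Rf_*\mM^\vee$ is a sheaf. Since $Y$ is Gorenstein, $M$ is maximal Cohen--Macaulay.

In view of duality and the symmetry between $f$ and $f^+$, it remains to show that the strict transform of $\mM$ lies in $\sP_0^+$. All the constructions commute with flat base change, so we may pass to the completed local ring $R$ of a closed point of $Y$. By excellence, this preserves normality.

Weierstrass preparation gives $R=S[t]/(t^2-h)$, with $S$ a power series ring. Let $\sigma$ be the involution $t\mapsto-t$. The divisor $D+\sigma D$ is pulled back from the factorial ring $S$, hence is principal. It follows that $\bigoplus R(-mD)\simeq\sigma^*\bigoplus R(mD)$. In other words, we may take $X^+=X$ and $f^+=\sigma f$, so that $\sP_0^+=\sP_0$.

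Module $M$ is free over $S$, hence $R\otimes_SM$ is free over $R$. The kernel of the multiplication $R\otimes_SM\to M$ consists of the elements $u(m)=t\otimes m-1\otimes tm$, and $t\cdot u(m)=u(-tm)$. So this kernel is $\sigma^*M$. By Lemma \ref{lem_syz}, $\sigma^*M\simeq f_*\zZ$ with $\zZ\in\sP_0=\sP_0^+$. Then $M\simeq f^+_*\zZ$, i.e.\ $\zZ$ is the strict transform of $\mM$.
\end{proof}

\section{The flop functor as the inverse of Van den Bergh's functor}\label{sec_flop}

In this section we compute $F$ on $\sP_0$ and deduce Theorem \ref{A}.

\begin{LEM}\label{lem_bc}
Let $\eE$ be a vector bundle on $X$ with $R^1f_*\eE=0$. Then $F\eE$ is the sheaf $p^+_*p^*\eE$, and the base change map $f^{+*}f_*\eE\to p^+_*p^*\eE$ is surjective. In particular, $Rp^+_*\oO_W\simeq\oO_{X^+}$.
\end{LEM}

\begin{proof}
We may assume that $Y=\Spec R$. Let $\Spec V\subset X^+$ be an affine open set. Its preimage in $W$ is affine over $X$, so the sections of $R^ip^+_*p^*\eE$ over $\Spec V$ are $H^i(X,\eE\otimes_RV)$. A free presentation $Q_1\to Q_0\to V\to0$ of the $R$-module $V$ gives an exact sequence
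\[
\eE\otimes_RQ_1\to\eE\otimes_RQ_0\xrightarrow{\ \alpha\ }\eE\otimes_RV\to0.
\]
Both $\eE\otimes_RV$ and $\ker\alpha$ are quotients of direct sums of copies of $\eE$. By (\ref{eq_right}), neither has $H^1$. The first vanishing says that $F\eE$ is a sheaf. The second says that $H^0(\eE)\otimes_RQ_0\to H^0(\eE\otimes_RV)$ is surjective, and this map factors through $H^0(\eE)\otimes_RV$.

For $\eE=\oO_X$ we obtain a surjection $\oO_{X^+}\to p^+_*\oO_W$. It is an isomorphism over $U$, hence injective.
\end{proof}

\begin{PROP}\label{prop_FN}
For $\nN\in\sP_0$, object $F\nN$ is isomorphic to the strict transform $\mM^+$ of $\nN$, by an isomorphism that is the identity over $U$.
\end{PROP}

\begin{proof}
Locally over $Y$, the bundle $\nN^\vee$ is globally generated, so $\nN$ is a subbundle of some $\oO_X^r$. Then $p^*\nN\subset\oO_W^r$, and Lemma \ref{lem_bc} gives $F\nN\subset\oO_{X^+}^r$. Thus $F\nN$ is a torsion-free quotient of $f^{+*}f_*\nN$, equal to it over $U$. The same is true of $\mM^+$, because $\mM^+\in\sP^+_{-1}$ and $f^+_*\mM^+=f_*\nN$. Hence both sheaves are the quotient of $f^{+*}f_*\nN$ by its torsion.
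\end{proof}

Let $\nN$ be a local generator of $\sP_0$. Its strict transform $\mM^+$ is a local generator of $\sP^+_{-1}$, and the two bundles define the same sheaf of algebras $\aA$ on $Y$. \emph{Van den Bergh's functor} \cite[Theorem 4.4.2]{VdB} is $\Sigma^+=\Theta_\nN^{-1}\Theta_{\mM^+}$.

\begin{proof}[Proof of Theorem \ref{A}]
The isomorphism of Proposition \ref{prop_FN} is $\aA$-linear, since it is so over $U$. Hence the counit $c\colon p^{+*}\mM^+=p^{+*}p^+_*p^*\nN\to p^*\nN$ is an $\aA$-linear map of vector bundles. Together with the projection formula, it defines a morphism $\theta\colon\Theta_\nN\to\Theta_{\mM^+}F$ of functors from $\Dqc(X)$ to the derived category of $\aA$-modules:
\begin{multline*}
Rf_*(\nN^\vee\otimes E)\to R\pi_*(p^*\nN^\vee\otimes Lp^*E)\\
\xrightarrow{\ c^\vee\ }R\pi_*(p^{+*}\mM^{+\vee}\otimes Lp^*E)\simeq Rf^+_*(\mM^{+\vee}\otimes FE).
\end{multline*}

Suppose that $Y$ is affine and $\nN$ is a generator. On cohomology, $\theta$ is the map $\Ext^i(\nN,E)\to\Ext^i(F\nN,FE)$ induced by $F$. For $E=\nN$, both sides vanish if $i\neq0$, and for $i=0$ we get the identity of $\Gamma(Y,\aA)$. Both functors commute with direct sums and $\nN$ is a compact generator, so $\theta$ is an isomorphism. Therefore $F\simeq\Theta_{\mM^+}^{-1}\Theta_\nN$ on $\Dqc(X)$. In particular, $F$ takes $\dD^b(X)$ to $\dD^b(X^+)$.

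This last property and the invertibility of $\theta$ are local over $Y$, so they hold for any $Y$. By Theorem \ref{thm_vdb}(ii), $F\simeq\Theta_{\mM^+}^{-1}\Theta_\nN=(\Sigma^+)^{-1}$ on $\dD^b(X)$, and $F$ matches the perverse hearts.
\end{proof}

\section{Spherical pairs and the spherical functor}\label{sec_pairs}

From now on $Y=\Spec R$ is affine. In this section we identify $\dD^b(W)/\kK^b$ with the derived category of an algebra, construct the decompositions there, and prove Theorem \ref{B}.

Fix a generator $\nN$ of $\sP_0$ with a summand $\oO_X$, and put $\mM=\nN^\vee$. Let $\mM^+$ and $\nN^+$ be the strict transforms of $\nN$ and $\mM$ respectively. They generate $\sP^+_{-1}$ and $\sP^+_0$. Put
\[
N=f_*\nN=f^+_*\mM^+,\qquad N^+=f^+_*\nN^+=f_*\mM,\qquad T=N\oplus N^+,\qquad\Lambda=\End_R(T).
\]
Let $e,e^+\in\Lambda$ be the projectors onto $N$ and $N^+$. Put $A=e\Lambda e=\End(\nN)$ and $A^+=e^+\Lambda e^+=\End(\nN^+)$. All these algebras are finite over $R$. We use $\Theta_\nN$ and $\Theta_{\nN^+}$ to identify the derived categories of $X$ and $X^+$ with those of $A$ and $A^+$. The set-up is symmetric, so every statement below has a counterpart with $X$ and $X^+$ exchanged.

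\subsection{Category $\dD^b(W)/\kK^b$ as a derived category of modules}

Consider the vector bundle $\tT=p^*\nN\oplus p^{+*}\nN^+$ on $W$.

\begin{LEM}\label{lem_T}
Functor $\pi_*$ induces an isomorphism $\End_W(\tT)\simeq\Lambda$, and $\Ext^i_W(\tT,\tT)=0$ for $i>0$.
\end{LEM}

\begin{proof}
Lemma \ref{lem_bc} and Proposition \ref{prop_FN}, applied to $F^+$, give $Rp_*\tT\simeq\nN\oplus\mM$. Hence
\[
R\Hom_W(p^*\nN,\tT)\simeq R\Hom_X(\nN,\nN\oplus\mM)\simeq\Hom_R(N,T).
\]
Here $\Ext^1(\nN,\nN)=0$ by Theorem \ref{thm_vdb}, and $\Ext^1(\nN,\mM)=H^1(\mM\otimes\mM)=0$ because $\mM\otimes\mM$ is globally generated. In degree zero the two isomorphisms are $p_*$ and $f_*$. The other summand of $\tT$ is treated symmetrically.
\end{proof}

Functor $G=R\Hom_W(\tT,-)\colon\Dqc(W)\to\dD(\Lambda)$ has the left adjoint $G^*=-\otimes^L_\Lambda\tT$. The unit $\Id\to GG^*$ is an isomorphism, since it is so on $\Lambda$ and both functors commute with direct sums. Likewise,
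\[
q_*=(-)e\colon\dD(\Lambda)\to\dD(A)\quad\text{has the left adjoint}\quad q^*=-\otimes^L_Ae\Lambda,
\]
and $q_*q^*\simeq\Id$. Define $q^+_*$ and $q^{+*}$ by means of $e^+$. By adjunction, $Rp_*\simeq q_*G$. Passing to left adjoints gives $Lp^*\simeq G^*q^*$, and therefore
\begin{equation}\label{eq_dict}
Rp_*\simeq q_*G,\qquad G\,Lp^*\simeq q^*,\qquad F\simeq q^+_*q^*,\qquad F^+\simeq q_*q^{+*}.
\end{equation}
A complex $V$ of $\Lambda$-modules is the direct sum of $q_*V$ and $q^+_*V$ over $R$. This has two consequences. The kernel of $G$ is the common kernel of $Rp_*$ and $Rp^+_*$. Also, $q^*$ takes $\dD^b(X)$ to $\dD^b(\Lambda)$, because $q_*q^*\simeq\Id$ and $q^+_*q^*\simeq F$ preserve $\dD^b$.

\begin{PROP}\label{prop_model}
Functor $G$ induces equivalences
\[
\dD^-(W)/\kK^-\simeq\dD^-(\Lambda),\qquad\dD^b(W)/\kK^b\simeq\dD^b(\Lambda).
\]
\end{PROP}

\begin{proof}
Both $G$ and $G^*$ preserve $\dD^-$. As $GG^*\simeq\Id$, the cone of $G^*GE\to E$ lies in $\kK^-$ for every $E\in\dD^-(W)$. This gives the first equivalence.

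By (\ref{eq_leray}), a complex lies in $\kK^-$ if and only if its cohomology sheaves do. So a morphism from $K\in\kK^-$ to a bounded complex factors through $\tau_{\geq m}K\in\kK^b$, for $m\ll0$. By the standard criterion \cite[Proposition 10.2.6]{KS}, this factorization property implies that $\dD^b(W)/\kK^b\to\dD^-(W)/\kK^-$ is fully faithful.

Clearly $G$ preserves $\dD^b$. Conversely, let $E\in\dD^-(W)$ have $GE$ bounded. Then $Rp_*E$ and $Rp^+_*E$ are bounded, and (\ref{eq_leray}) shows that $\hH^i(E)\in\kK^b$ for $i\ll0$. Thus $E\simeq\tau_{\geq m}E$ in $\dD^-(W)/\kK^-$, for $m\ll0$.
\end{proof}

\subsection{The null-category and the ideal $\Lambda e^+\Lambda$}

Let $B$ be the quotient of $A=\End_R(N)$ by the maps that factor through a projective $R$-module. This is the \emph{contraction algebra} of \cite{DW1,DW2}. Equivalently, $B=A/A\varepsilon A$, where $\varepsilon$ is the projector onto the summand $R$ of $N$.

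\begin{LEM}\label{lem_null}
Functor $\Theta_\nN$ identifies $\sA_f$ with the category of finitely generated $B$-modules, and $\Psi$ with the restriction of scalars $\dD^b(B)\to\dD^b(A)$.
\end{LEM}

\begin{proof}
For every $E\in\dD^b(X)$ we have $\Theta_\nN(E)\varepsilon=R\Gamma(X,E)$. If $E\in\sA_f$, then $\nN^\vee\otimes E$ is a quotient of some $E^{\oplus r}$ and has no $H^1$. So $\Theta_\nN(E)=\Hom(\nN,E)$ is a module killed by $\varepsilon$, and $\Theta_\nN$ is computed term-wise on bounded complexes over $\sA_f$.

Conversely, let $\Theta_\nN(E)$ be a $B$-module. Then $Rf_*E=0$, so all $\hH^i(E)$ lie in $\sA_f$ by (\ref{eq_leray}). Hence $\Theta_\nN(\hH^i(E))=H^i(\Theta_\nN(E))$, and $E$ is a sheaf.
\end{proof}

\begin{LEM}\label{lem_lift}
Let $0\to Z\to P\to N'\to0$ be exact, with $N'\in\add N$ and $P\in\add R$. Then $Z\in\add N^+$, and every map $N^+\to N'$ lifts to $P$.
\end{LEM}

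\begin{proof}
We have $N'=f^+_*\mM'$ with $\mM'\in\sP^+_{-1}$. By Lemma \ref{lem_syz}, the sequence is the push-forward of $0\to\zZ\to f^{+*}P\to\mM'\to0$, with $\zZ\in\sP^+_0=\add\nN^+$. The obstruction to lifting lies in $\Ext^1(\nN^+,\zZ)=0$.
\end{proof}

\begin{PROP}\label{prop_ideal}
Let $J=\Lambda e^+\Lambda$. Then $\Lambda/J=B$, and the restriction of scalars $\iota_*\colon\dD(B)\to\dD(\Lambda)$ is fully faithful. Together with its left adjoint $\iota^*=-\otimes^L_\Lambda B$, it fits into a functorial exact triangle, induced by a triangle of bimodules,
\begin{equation}\label{eq_tri}
q^{+*}q^+_*\to\Id\to\iota_*\iota^*\to q^{+*}q^+_*[1].
\end{equation}
\end{PROP}

\begin{proof}
As a right module, $J=e^+\Lambda\oplus eJ$, where $eJ$ consists of the maps $T\to N$ that factor through $\add N^+$. Choose an exact sequence $0\to Z\to P\to N\to0$ with $P\in\add R\subset\add N^+$. By Lemma \ref{lem_lift}, sequence
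\begin{equation}\label{eq_two}
0\to\Hom_R(T,Z)\to\Hom_R(T,P)\to eJ\to0
\end{equation}
is exact, and its first two terms lie in $\add e^+\Lambda$. In particular, $eJe$ consists of the endomorphisms of $N$ that lift to $P$. Hence $\Lambda/J=A/eJe=B$.

For $V=e^+\Lambda$ we have $V\otimes^L_\Lambda B=0$, and the multiplication $Ve^+\otimes^L_{A^+}e^+\Lambda\to V$ is an isomorphism. By (\ref{eq_two}), both statements hold for $V=J$. The first gives $B\otimes^L_\Lambda B\simeq B$, i.e.\ $\iota^*\iota_*\simeq\Id$. As $Je^+=\Lambda e^+$, the second turns $0\to J\to\Lambda\to B\to0$ into an exact triangle of bimodules $\Lambda e^+\otimes^L_{A^+}e^+\Lambda\to\Lambda\to B$. It induces (\ref{eq_tri}).
\end{proof}

Triangle (\ref{eq_tri}) shows that $\iota^*$ preserves $\dD^b$. By Lemma \ref{lem_null},
\begin{equation}\label{eq_psi}
\Psi\simeq q_*\iota_*,\qquad\Psi^*\simeq\iota^*q^*\simeq-\otimes^L_AB.
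\end{equation}

\subsection{The 4-periodical decompositions}

Put $\xX=q^*\dD^b(X)$ and $\cC=\iota_*\dD^b(B)$. Define $\xX^+$ and $\cC^+$ symmetrically.

\begin{THM}\label{thm_sod}
Category $\cC$ is the kernel of $q^+_*$ on $\dD^b(\Lambda)$, and
\[
\dD^b(\Lambda)=\langle\cC,\xX^+\rangle=\langle\xX^+,\cC^+\rangle=\langle\cC^+,\xX\rangle=\langle\xX,\cC\rangle.
\]
Pairs $(\xX,\xX^+)$ and $(\cC,\cC^+)$ are spherical. The same holds for the unbounded categories.
\end{THM}

\begin{proof}
The argument is the same in the bounded and the unbounded case. As $q^+_*\iota_*=0$, triangle (\ref{eq_tri}) gives $\cC=\ker q^+_*$ and the decomposition $\langle\cC,\xX^+\rangle$.

We claim that
\[
q^+_*\colon\Hom(V,q^*E)\to\Hom(q^+_*V,FE)
\]
is bijective for all $V\in\dD(\Lambda)$ and $E\in\dD(A)$. For $V$ in the image of $q^{+*}$, this is adjunction. For $V$ in the image of $q^*$, it holds because $q^*$ and $F=q^+_*q^*$ are fully faithful. So the claim holds for $V=e^+\Lambda\oplus e\Lambda=\Lambda$. The objects $V$ for which it holds form a triangulated subcategory closed under direct sums, which proves the claim.

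It follows that $\Hom(\cC,\xX)=0$. Given $V$, put $E=F^{-1}q^+_*V$. The claim provides a morphism $V\to q^*E$ which $q^+_*$ takes to an isomorphism, so its cone lies in $\cC$. This proves the decomposition $\langle\xX,\cC\rangle$. The other two follow by symmetry.

Write the decompositions as $\langle\eE_i,\eE_{i+1}\rangle$, $i\in\mathbb{Z}/4$. The inclusion of $\eE_i$ has a left adjoint, the quotient by $\eE_{i+1}={}^\perp\eE_i$, and a right adjoint, the quotient by $\eE_{i-1}$. Each of $\eE_{i\pm1}$ is also a semi-orthogonal complement of $\eE_{i+2}$. Hence both adjoints restrict to equivalences $\eE_{i+2}\to\eE_i$, and the pairs are spherical.
\end{proof}

\subsection{The twist and the cotwist of $\Psi$}

Take any exact sequence $0\to Z_2\to P_1\to P_0\to N\to0$ with $P_i\in\add R$, and put $Z_1=\ker(P_0\to N)$. By Lemma \ref{lem_lift}, $Z_1\in\add N^+$. By its counterpart, $Z_2\in\add N$ and every map $N\to Z_1$ lifts to $P_1$. We obtain a projective resolution of the right $A$-module $B$:
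\begin{equation}\label{eq_four}
0\to\Hom_R(N,Z_2)\to\Hom_R(N,P_1)\to\Hom_R(N,P_0)\to A\to B\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Functor $\Psi$ is given by the bimodule ${}_BB_A$. By (\ref{eq_four}), it is perfect on both sides, and the right adjoint $R\Hom_A(B,-)$ preserves $\dD^b$.

Compose (\ref{eq_tri}) with $q_*$ on the left and $q^*$ on the right. Compose its counterpart $q^*q_*\to\Id\to\iota^+_*\iota^{+*}$ with $\iota^*$ on the left and $\iota_*$ on the right. By (\ref{eq_dict}) and (\ref{eq_psi}), we get the triangles for the unit and the counit, both induced by triangles of bimodules:
\[
F^+F\to\Id\to\Psi\Psi^*,\qquad\quad\Psi^*\Psi\to\Id\to(\iota^*\iota^+_*)(\iota^{+*}\iota_*).
\]
The cotwist $F^+F$ is an equivalence by Theorem \ref{A}. The twist is an equivalence because $(\cC,\cC^+)$ is a spherical pair. Thus $\Psi$ is spherical.

Now assume (a), and let $i\colon Y\to\yY$ be the embedding. Module $N=f^+_*\mM^+$ is maximal Cohen--Macaulay, so the stalks of $i_*N$ have projective dimension at most one. Hence $Li^*i_*N$ is represented by a complex $P_1\to P_0$ with $P_j\in\add R$. The resolution $\oO_\yY\to\oO_\yY$ of $\oO_Y$ identifies both its kernel and its cokernel with $N$, functorially in $N$. So we may take $Z_2=N$ in (\ref{eq_four}), and every $a\in A$ gives an endomorphism of the complex $P_1\to P_0$ which induces $a$ on the kernel and on the cokernel. Therefore left multiplication by $a$ on $B$ lifts to an endomorphism of (\ref{eq_four}) which is left multiplication by $a$ on the leftmost term $\Hom_R(N,N)=A$.

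Functor $-\otimes_AB$ kills the terms $\Hom_R(N,P_j)\in\add\varepsilon A$. Thus $\Tor^A_j(B,B)=0$ for $j\neq0,3$, and $\Tor^A_3(B,B)\simeq B$ as a bimodule. The cone of the multiplication $B\otimes^L_AB\to B$ is then a complex of bimodules whose only cohomology is $B$, in degree $-4$. So it is isomorphic to $B[4]$, and the twist is $\Id[4]$.
\end{proof}

\section{The projective generator and its pull-back to the fiber product}\label{sec_gen}

To finish the proof of Theorem \ref{C}, it remains to recognize $\iota_*$ as the term-wise pull-back $\wt{p}^{\,*}$. Let $\pP\in\sA_f$ correspond to the module $B$ under Lemma \ref{lem_null}. It is a projective generator of $\sA_f$, and its endomorphism algebra is the contraction algebra $B$.

\begin{PROP}\label{prop_P}
There is an exact sequence $0\to f^*N\to\nN\to\pP\to0$. Moreover, $L^1f^*f_*\mM=0$.
\end{PROP}

\begin{proof}
Functor $\Theta_\nN^{-1}$ takes (\ref{eq_four}) to a complex of bundles $\zZ_2\to f^*P_1\to f^*P_0\to\nN$ quasi-isomorphic to the sheaf $\pP$. The cokernel of its middle map is $f^*N$, which gives the exact sequence. By Lemma \ref{lem_syz}, $f_*\mM$ has a syzygy $Z'\in\add N$. Then $L^1f^*f_*\mM$ is a torsion subsheaf of the torsion-free sheaf $f^*Z'$.
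\end{proof}

\begin{LEM}\label{lem_integral}
Scheme $W$ is integral.
\end{LEM}

\begin{proof}
Let $W_0\subset W$ be the closure of $\pi^{-1}(U)$ with the reduced structure, and $\iI$ its ideal. As $X$ is normal, $\oO_X=p_*\oO_W\to p_*\oO_{W_0}$ is an isomorphism. Together with $R^1p_*\oO_W=0$, this gives $R^1p_*\iI=0$. Since $\mM^+$ is globally generated, (\ref{eq_right}) implies $R^1p_*(\iI\otimes p^{+*}\mM^+)=0$.

By Lemma \ref{lem_bc}, the map $f^*N\to p_*p^{+*}\mM^+$ is surjective. Its kernel is torsion, hence zero by Proposition \ref{prop_P}. So $p_*(\iI\otimes p^{+*}\mM^+)$ is a torsion subsheaf of $f^*N$, and it vanishes too.

Let $W'\subset W$ be the preimage of an affine open subset of $X$. The projection $j\colon W'\to X^+$ is affine, and we have shown that
\[
R\Hom(\nN^+,j_*(\iI|_{W'}))=R\Gamma(W',\iI\otimes p^{+*}\mM^+)=0.
\]
As $\nN^+$ generates $\Dqc(X^+)$, we get $\iI|_{W'}=0$. Hence $W=W_0$.
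\end{proof}

\begin{PROP}\label{prop_termwise}
We have $G^*\iota_*\simeq-\otimes^L_Bp^*\pP$. On $\dD^b(\sA_f)$, this functor applies $p^*$ term-wise to projective resolutions.
\end{PROP}

\begin{proof}
We have $G^*\iota_*\simeq-\otimes^L_B(B\otimes^L_\Lambda\tT)$. By (\ref{eq_two}) and $B=e\Lambda/eJ$, object $B\otimes^L_\Lambda\tT$ is the complex
\[
p^{+*}\zZ\to\pi^*P\to p^*\nN,
\]
where $\zZ\subset f^{+*}P$ is the subbundle with quotient $\mM^+$. It is quasi-isomorphic to $p^{+*}\mM^+\to p^*\nN$. This map of vector bundles is an isomorphism over $U$, hence injective by Lemma \ref{lem_integral}. So $B\otimes^L_\Lambda\tT$ is the cokernel of $p^*(f^*P\to\nN)$, namely $p^*\pP$, with the action of $B$ induced by that of $A$ on $\nN$.

Finally, a finitely generated projective $B$-module $Q$ corresponds to the sheaf $Q\otimes_B\pP$, and $Q\otimes_Bp^*\pP=p^*(Q\otimes_B\pP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
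Identify $\dD^b(W)/\kK^b\subset\dD^-(W)/\kK^-$ with $\dD^b(\Lambda)\subset\dD^-(\Lambda)$ by Proposition \ref{prop_model}. By (\ref{eq_dict}), functors $Rp_*$ and $\wt{L}p^*$ become $q_*$ and $q^*$. By Proposition \ref{prop_termwise}, functor $\wt{p}^{\,*}$ becomes $GG^*\iota_*\simeq\iota_*$. Functors $q^*$ and $\iota_*$ are fully faithful and preserve $\dD^b$, and the same holds for $X^+$. The theorem now follows from Theorem \ref{thm_sod} and (\ref{eq_psi}).
\end{proof}

\begin{thebibliography}{KSch}

\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017), 2577--2656.

\bibitem[Ba]{Ba} F.~Barbacovi, \emph{Spherical functors and the flop-flop autoequivalence}, arXiv:2007.14415.

\bibitem[BB]{BB} A.~Bodzenta and A.~Bondal, \emph{Flops and spherical functors}, Compos. Math. 158 (2022), 1125--1187; arXiv:1511.00665.

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

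\bibitem[Br]{Br} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002), 613--632.

\bibitem[Ch]{Ch} J.-C.~Chen, \emph{Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities}, J. Differential Geom. 61 (2002), 227--261.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Stratifying endomorphism algebras}, Mem. Amer. Math. Soc. 124 (1996), no.~591.

\bibitem[DW1]{DW1} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. 165 (2016), 1397--1474.

\bibitem[DW2]{DW2} W.~Donovan and M.~Wemyss, \emph{Noncommutative enhancements of contractions}, Adv. Math. 344 (2019), 99--136.

\bibitem[El]{El} R.~Elkik, \emph{Rationalit\'e des singularit\'es canoniques}, Invent. Math. 64 (1981), 1--6.

\bibitem[Go]{Go} M.~Godinho, \emph{A twist on ring morphisms and crepant contractions}, arXiv:2410.24030.

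\bibitem[HLS]{HLS} D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. 303 (2016), 1264--1299.

\bibitem[KSch]{KSch} M.~Kapranov and V.~Schechtman, \emph{Perverse schobers}, arXiv:1411.2772.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Categories and sheaves}, Grundlehren Math. Wiss. 332, Springer, 2006.

\bibitem[Ke]{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem[Kn]{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989), 15--36.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004), 423--455; arXiv:math/0207170.

\bibitem[We]{We} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. 211 (2018), 435--521.

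\bibitem[Zh]{Zh} H.~Zhang, \emph{Spherical sources from derived quotients}, arXiv:2612.10166.

\end{thebibliography}

\end{document}
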